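\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\def\dd{\mathrm{d}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\cf#1{\mathbf{1}\{#1\}}
\def\tail{\overline\Pi}
\def\eps{\varepsilon}

\begin{document}
\begin{center}
\large\textbf{Exact sampling of the first passage triple of a L\'evy process\\ with two-sided jumps, with or without creeping}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
An algorithm is given that samples exactly the time, undershoot and overshoot at first passage of a L\'evy process over a level. The process is assumed to be stochastically compact at small times without centering, and to take each sign with probability bounded away from zero. This class contains every L\'evy process with a Gaussian component, whatever its L\'evy measure, every non-monotone strictly stable process, and the tempered stable processes of index in $(1,2)$. The algorithm works from the L\'evy triplet, needs no L\'evy density, and decides in finite time whether the path creeps. Up to a finite horizon its expected cost is bounded uniformly in the level. If the assumptions hold at all scales, no horizon is needed and every moment of the cost is bounded uniformly in the level and over the class. The main tool represents the last stage of the passage as the lowest point of a Poisson process, with creeping corresponding to the absence of points.
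\end{abstract}

\section{Introduction}
Let $X$ be a real L\'evy process with Gaussian variance $\sigma^2$ and L\'evy measure $\Pi$. Write $\Delta_t=X_t-X_{t-}$ and, for $c>0$,
\[
T_c=\inf\{t>0: X_t>c\}.
\]
Following Chi \cite{chi18}, we call $(T_c,X_{T_c-},\Delta_{T_c})$ the first passage triple. The process \emph{creeps} over $c$ if $X_{T_c}=c$. We ask whether the triple can be sampled with no error, in finitely many operations, and at finite expected cost.

For bounded variation much is known. Exact samplers for a large class of subordinators and their differences were found in \cite{chi16}. For subordinators with tempered stable small jumps, samplers whose cost has finite moments were obtained by Gonz\'alez C\'azares, Lin and Mijatovi\'c \cite{glm1,glm2}; see also \cite{chi25}. These methods depend on monotonicity.

For unbounded variation only special cases have been treated. Chi \cite{chi16b} handled certain symmetric processes by embedding them in a subordinate Brownian motion. In \cite{chi18} he handled the spectrally positive stable process of index in $(1,2)$ through a double series for the law of the triple, setting efficiency aside. Passage times of diffusions with finitely many jumps are considered in \cite{hm}. For a general strictly stable process the supremum, and hence $T_c$ alone, can be sampled exactly \cite{gmu19}. For tempered stable processes of unbounded variation, recent work \cite{grab} concerns a single increment. The methods available for wider classes, such as \cite{bl,fs,gmu22}, are approximate. To our knowledge, no exact sampler of the triple has been published for an asymmetric stable process of index in $(1,2)$ with jumps of both signs, or for a Brownian motion with general infinite-activity jumps.

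We treat these cases together. For $r>0$, let $X^{(r)}$ be $X$ with its jumps of absolute size greater than $r$ removed, and put
\[
\tail(r)=\Pi\{|z|>r\},\quad a(r)=\sigma^2+\int_{|z|\le r}z^2\,\Pi(\dd z),\quad
b(r)=\E X^{(r)}_1,\quad h(r)=\frac{a(r)}{r^2}+\tail(r),
\]
with $h(\infty)=0$. We assume that for an integer $\Lambda\ge2$ and some $r_0\in(0,\infty]$,
\begin{align}
r^2\tail(r)+r|b(r)|&\le\Lambda a(r), && 0<r\le r_0, \label{H1}\\
\P\{X_t>0\}\wedge\P\{X_t<0\}&\ge1/\Lambda, && 0<t\le 1/h(r_0). \label{H2}
\end{align}
Condition \eqref{H1} describes the centered Feller class at zero, that is, the processes that are stochastically compact at small times without centering \cite{mm}. It requires neither a L\'evy density nor a scaling limit.

We work with exact real numbers, as in \cite{dev}. Fix a function $w$ with $\Lambda^{-1}\le w(z)a(z)/z^2\le\Lambda$ for $0<z\le r_0$, and on that interval put
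\[
\nu(\dd z)=w(z)\,\Pi(\dd z).
\]
One unit of cost is charged for a uniform random number, an arithmetic operation, a comparison, an integer part or an elementary function. One unit is also charged for a value of any of the following functions of the triplet:
\begin{itemize}
\item $a$, $b$, $w$, the two tails of $\Pi$, and the truncated moments $\int_{|z|\le r}z^k\,\Pi(\dd z)$, $k\ge3$;
\item the generalized inverses of the two tails, of $h$, and of $z\mapsto\nu((z,r])$.
\end{itemize}
No access to transition densities, Wiener--Hopf factors or samples of $X_t$ is assumed. Throughout, $C$ denotes a positive constant that depends only on $\Lambda$ and may change from one occurrence to the next, and $C(k)$ may also depend on $k$.

\begin{theorem}\label{t:main}
Assume \eqref{H1} and \eqref{H2}. There is an algorithm which, given $c>0$ and a horizon $t_0\in(0,\infty]$, samples exactly the random element that equals $(T_c,X_{T_c-},\Delta_{T_c})$ if $T_c\le t_0$ and ``no passage'' otherwise. It stops a.s.\ provided $T_c\wedge t_0<\infty$ a.s.
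\begin{enumerate}
\item[(a)] If $r_0<\infty$, its expected cost is at most $C\,[1+h(r_0)\,\E(T_c\wedge t_0)]$.
\item[(b)] If $r_0=\infty$, then $T_c<\infty$ a.s., and for every $k$ the $k$th moment of its cost is at most $C(k)$.
\end{enumerate}
\end{theorem}

The first consequence places no restriction on the jumps.

\begin{cor}\label{c:gauss}
If $\sigma>0$, then \eqref{H1} and \eqref{H2} hold with $\Lambda=3$ for some $r_0$, and one may take $w(z)=z^2/\sigma^2$. Thus the first passage triple of every L\'evy process with a Gaussian component can be sampled exactly up to any finite horizon, at an expected cost bounded uniformly in $c$.
\end{cor}

\begin{cor}\label{c:stable}
\begin{enumerate}
\item[(a)] Theorem \ref{t:main}(b) applies to every non-monotone strictly stable process. In this case the algorithm needs only elementary functions.
\item[(b)] Theorem \ref{t:main}(a) applies if, for a continuous $B(t)\to0$, $X_t/B(t)$ converges in law as $t\downarrow0$ to a stable law that charges both half-lines.
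\item[(c)] If \eqref{H1} and \eqref{H2} hold for some $r_0$, $\E X_1=0$ and $\E X_1^2<\infty$, then Theorem \ref{t:main}(b) applies with a larger $\Lambda$.
\end{enumerate}
\end{cor}

\begin{remark}
1) Corollary \ref{c:stable}(a) includes the process of \cite{chi18}. Part (b) includes, with any drift, the tempered stable processes of index in $(1,2)$ and the normal inverse Gaussian and Meixner processes. The theorem also covers purely atomic L\'evy measures, such as that of the symmetric process with $\Pi=\sum_{j\in\mathbb Z}2^{\gamma j}(\delta_{2^{-j}}+\delta_{-2^{-j}})$, $0<\gamma<2$.

2) The theorem does not cover subordinators, processes of bounded variation with non-zero drift, asymmetric Cauchy processes or the variance gamma process. The constants in the algorithm can be traced through the proofs. We have not optimized them or implemented the algorithm.
\end{remark}

A natural approach is to refine the path near the level until the crossing jump appears. This never stops on a creeping path. It can also be too slow on the other paths, since the logarithm of the crossing jump need not be integrable. We therefore do not visit the scales one at a time. Proposition \ref{p:ppp} identifies the last stage of the passage with the lowest point of a Poisson process. The jump sizes attached to its points have intensity comparable to $\nu$, so one can move directly from one candidate jump to the next, and each candidate is accepted with probability at least $1/C$. Creeping occurs when the candidates run out. This is possible only if $\nu$ is finite near $0$, in agreement with Vigon's test for creeping \cite{vigon}.

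Several other ingredients are known. They are the quintuple law \cite{dk,gm}, the Poisson description of the concave majorant \cite{pu} and its use in simulation \cite{gmu19,gmu20,gmu22}, the inverse L\'evy measure method \cite{fk}, and thinning and the series method \cite{dev}. Obtaining almost sure error bounds by first locating finitely many exceptional terms is in the spirit of \cite{bcd}.

Section \ref{s:general} contains the Poisson representation and some estimates. Section \ref{s:faces} constructs two subroutines. Section \ref{s:sampling} samples a truncated process up to first passage or an exponential time, whichever comes first. The theorem and its corollaries are proved in Section \ref{s:proof}.

\section{Some distributional results}\label{s:general}
\subsection{First passage by a general L\'evy process}
In this subsection and the next, $X$ is any L\'evy process that is not compound Poisson, and $\zeta$ is an independent exponential time with rate $q>0$. The points $(t,x)$ of a Poisson process with intensity
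\[
M(\dd t,\dd x)=t^{-1}e^{-qt}\,\dd t\,\P\{X_t\in\dd x\}
\]
will be called \emph{faces}. Let $(G,S)$ be the sum of $(t,x)$ over the faces with $x>0$, and let $(\widehat G,V)$ be the sum of $(t,|x|)$ over the faces with $x<0$. The two pairs are independent. By the Wiener--Hopf factorization (\cite{bertoin}, Theorem VI.5; \cite{pu}), we may identify $S$ with $\sup_{t\le\zeta}X_t$ and $G$ with the time of this supremum, in such a way that
\[
\zeta=G+\widehat G,\qquad X_\zeta=S-V .
\]
Put
\[
\varphi(\beta)=\E e^{-\beta S},\qquad \delta=\lim_{\beta\to\infty}\frac1{\beta\varphi(\beta)}.
\]

By the compensation formula (\cite{dk}; \cite{chi18}, Section 2.1), for $F\ge0$,
\begin{multline}\label{jump}
\E[F(T_c,c-X_{T_c-},\Delta_{T_c});\,T_c<\zeta,\ X_{T_c}>c]\\
=q^{-1}\E\int F(G+\widehat G,c-S+V,z)\,\cf{S\le c,\ z>c-S+V}\,\Pi(\dd z).
\end{multline}
On $\{X_{T_c}=c\}$ one has $\Delta_{T_c}=0$ a.s. The law of the creeping time is given by Griffin and Maller (\cite{gm}, Theorems 3.1 and 3.2). After a Laplace transform in time, their result says that for each $\lambda\ge0$,
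\begin{equation}\label{creep}
c\mapsto\E[e^{-\lambda T_c};\,T_c<\zeta,\ X_{T_c}=c]\ \text{ is a left-continuous density of }\ \delta\,\E[e^{-\lambda G};\,S\in\dd c].
\end{equation}

\subsection{A Poisson representation}
Define a measure $N$ on a space of \emph{marks}. There are three kinds of marks, and each mark has a \emph{gap} $y\ge0$.
\begin{itemize}
\item A jump mark is a vector $(t,v,u,z)$, and its gap is $y=u-v$. On these marks
\[
N=q^{-1}\,\P\{\widehat G\in\dd t,V\in\dd v\}\,\cf{v<u<z}\,\dd u\,\Pi(\dd z).
\]
\item The creeping mark is $(0,0,0,0)$. It has gap $0$ and mass $\delta$.
\item A killing mark is a pair $(\dagger,y)$ with $y>0$. On these marks $N$ is $\dd y$.
\end{itemize}
In \eqref{jump}, $u$ is the undershoot, $z$ the jump, $y$ the distance from the previous supremum to the level, and $t$ the time since that supremum.

\begin{prop}\label{p:ppp}
Let $\Xi$ be a Poisson process of pairs $(\beta,\text{mark})$, $\beta\ge1$, with intensity
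\[
\beta\varphi(\beta)\,y e^{-\beta y}\,\dd\beta\,\dd N .
\]
Almost surely, $\Xi$ is empty or has a unique point with smallest $\beta$. Select the mark of that point, or the creeping mark if $\Xi$ is empty. The selected mark has law $\varphi(1)e^{-y}\,\dd N$.
\end{prop}

\begin{proof}
Let $\Phi(\beta)=\int e^{-\beta y}\,\dd N$. Integrate the identity
\[
1=\P\{S\le c\}+\P\{T_c<\zeta,X_{T_c}>c\}+\P\{T_c<\zeta,X_{T_c}=c\}
\]
against $e^{-\beta c}\dd c$. By \eqref{jump} and \eqref{creep}, the three terms become $\varphi(\beta)$ times the contributions to $\Phi(\beta)$ of the killing, jump and creeping marks. Hence $\beta\varphi(\beta)=1/\Phi(\beta)$.

The $\beta$-coordinates of $\Xi$ therefore have the locally integrable intensity $-\Phi'/\Phi$, and there is no point below $\beta$ with probability $\Phi(\beta)/\Phi(1)$. It follows that the lowest point has the defective law $ye^{-\beta y}\,\dd\beta\,\dd N/\Phi(1)$. Integration over $\beta\ge1$ gives $\varphi(1)e^{-y}\dd N$ on $\{y>0\}$. Finally, $\P\{\Xi=\emptyset\}=\Phi(\infty)/\Phi(1)=\varphi(1)\delta$.
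\end{proof}

\subsection{Preliminaries on standardized processes}\label{ss:std}
Suppose the original process satisfies \eqref{H1} and \eqref{H2}. For finite $\rho\le r_0$, its \emph{standardization at scale $\rho$} is the process
\begin{equation}\label{std}
t\mapsto\rho^{-1}X^{(\rho)}_{t\rho^2/a(\rho)}.
\end{equation}
From here to the end of Section \ref{s:sampling}, $X$ denotes such a process, all notation refers to it, and $q=\Lambda$. Its jumps are bounded by $1$, $a(1)=1$, and \eqref{H1} holds for $r\le1$. The weight $w$ is rescaled so that $\nu$ is the image of the original measure, restricted to $(0,1]$. Each of the functions listed in the introduction is obtained from the original ones at bounded cost. Put
\[
\alpha=\frac2{1+\Lambda},\qquad p=1+\frac4\alpha=2\Lambda+3,\qquad H=\Lambda+1+p,\qquad L=p(H+1)+1 .
\]

For all $r>0$ we have $a(r)\le r^2h(r)\le(1+\Lambda)a(r)$, and $h'(r)=-2a(r)/r^3$ a.e. So the function $r(t)=h^{-1}(1/t)$ satisfies
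\begin{equation}\label{scal}
(s/t)^{1/\alpha}\le r(s)/r(t)\le(s/t)^{1/2},\qquad s\le t.
\end{equation}
Also $r(t)=\sqrt t$ for $t\ge1$, and hence $r(t)\le\sqrt t$ for all $t$.

A \emph{block} is an interval $(\theta/2,\theta]$ with $\theta$ an integer power of $2$. Whenever a time $t$ is given, $\theta$ denotes the right end of its block and $r$ denotes $r(\theta)$. By \eqref{H1}, $\theta|b(r)|\le\Lambda r$ if $\theta\le1$, and $|b(r)|\le\Lambda$ if $\theta>1$.

\begin{lemma}\label{l:dens}
The variable $(X^{(r)}_t-tb(r))/r$ has a density $f_t$, and within each block
\[
f_t(\eta)+|\partial_\eta f_t(\eta)|+\theta|\partial_tf_t(\eta)|\le Ce^{-|\eta|}.
\]
The number $(1+|\eta|)^{p+2}f_t(\eta)$ can be computed within $2^{-n}$ at cost $C(n+1)^C$.
\end{lemma}

\begin{proof}
The cumulant generating function of the variable is $(t/\theta)\Psi$, where
\[
\Psi(\lambda)=\sum_{k\ge2}\frac{\kappa_k\lambda^k}{k!},\qquad \kappa_2=\frac{\theta a(r)}{r^2},\qquad \kappa_k=\frac{\theta}{r^k}\int_{|z|\le r}z^k\,\Pi(\dd z)\quad(k\ge3).
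\]
Here $|\kappa_k|\le1$. Let $j\in\{-1,0,1\}$ and let $u$ be real. The L\'evy--Khintchine formula gives $|\Psi(j+iu)|\le C(1+u^2)$. For $|u|\ge1$, using only the Gaussian part and the jumps of size at most $r/|u|$,
\begin{equation}\label{fourier}
\Psi(j)-\mathrm{Re}\,\Psi(j+iu)\ge\frac{\theta u^2a(r/|u|)}{3e\,r^2}\ge\frac{\theta h(r/|u|)}{C}\ge\frac{|u|^\alpha}{C}.
\end{equation}
Fourier inversion for $e^{j\eta}f_t(\eta)$ now gives the three bounds.

For the computation, return $0$ if $|\eta|>C(n+1)$. Otherwise take for $P$ a larger constant multiple of $n+1$ and use Poisson summation:
\[
\sum_{l\in\mathbb Z}f_t(\eta+lP)=\frac1P\sum_{l\in\mathbb Z}\exp\Big\{\frac t\theta\Psi\Big(\frac{2\pi il}P\Big)-\frac{2\pi il\eta}P\Big\}.
\]
The terms with $l\ne0$ on the left are negligible. By \eqref{fourier}, so are the terms with $|l|>C(n+1)^{1+1/\alpha}$ on the right. Each remaining value of $\Psi$ is obtained to the required accuracy from polynomially many terms of its power series.
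\end{proof}

\begin{lemma}\label{l:sign}
Let $n_0=2\Lambda(1+\Lambda)$. For $\theta\le1$, either sign, and every integer $j\ge1$,
\[
\P\{\pm X^{(r)}_{j\theta/n_0}\ge jr/C\}\ge(4\Lambda)^{-j}.
\]
\end{lemma}

\begin{proof}
Let $s=\theta/n_0$. Since $s\le1/(1+\Lambda)$, condition \eqref{H2} applies at time $s$ to the rescaled process before truncation. That process has jumps larger than $r$ in absolute size at rate at most $1/\theta+\Lambda$. So it has one by time $s$ with probability at most $1/(2\Lambda)$, and $\P\{\pm X^{(r)}_s>0\}\ge1/(2\Lambda)$. By \eqref{fourier}, the density of $X^{(r)}_s/r$ is at most $C$. This proves the case $j=1$. The general case follows from independence of increments.
\end{proof}

We next express all increments in terms of one reference law. Put
\[
\iota(u)=\inf\{x>0:\Pi((x,\infty))\le u\},\qquad \iota(-u)=-\inf\{x>0:\Pi((-\infty,-x))\le u\},\qquad u>0 .
\]
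Away from $0$, the image of Lebesgue measure under $\iota$ is $\Pi$. If $\iota(u)\neq0$, then $|u|\le h(|\iota(u)|)$. Let $J_\theta(\gamma)=\iota(\gamma/\theta)\cf{|\iota(\gamma/\theta)|>r}$. This function vanishes for $|\gamma|\ge1$, and
\begin{equation}\label{Jb}
|J_\theta(\gamma)|\le 1\wedge r(\theta/|\gamma|)\le 1\wedge\sqrt{\theta/|\gamma|}.
\end{equation}
A \emph{seed} is a pair $\omega=(\eta,\Gamma)$, where $\eta$ is real and $\Gamma$ is a finite subset of $(-1,1)\setminus\{0\}$. Put
\[
\xi_t(\omega)=tb(r)+r\eta+\sum_{\gamma\in\Gamma}J_\theta(\gamma).
\]
If $\eta$ has density $f_t$ and $\Gamma$ is an independent Poisson process with constant intensity $t/\theta$, then $\xi_t(\omega)$ has the law of $X_t$.

Let $Q_0$ be the law of a Poisson process on $(-1,1)$ with intensity $1+|\gamma|^{-1/2}$, whose total mass is $6$. Let $Q(\dd\omega)=\frac12(1+|\eta|)^{-2}\dd\eta\,Q_0(\dd\Gamma)$. The law of the seed of $X_t$ has densities
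\[
K_t(\omega)=f_t(\eta)\,e^{6-2t/\theta}\prod_{\gamma\in\Gamma}\frac{t/\theta}{1+|\gamma|^{-1/2}}
\qquad\text{and}\qquad D_t(\omega)=2(1+|\eta|)^2K_t(\omega)
\]
with respect to $\dd\eta\,Q_0(\dd\Gamma)$ and $Q$. Thus
\begin{equation}\label{Mseed}
M\ \text{ is the image of }\ t^{-1}e^{-qt}D_t(\omega)\,\dd t\,Q(\dd\omega)\ \text{ under }\ (t,\omega)\mapsto(t,\xi_t(\omega)).
\end{equation}
By Lemma \ref{l:dens},
\begin{equation}\label{DZ}
K_t\le D_t\le C/Z,\qquad\text{where}\quad Z(\omega)=(1+|\eta|)^p\prod_{\gamma\in\Gamma}(1+|\gamma|^{-1/2}).
\end{equation}
The next lemma says that a large increment forces $Z$ to be large. This makes $Q$ a suitable proposal for the rare events that we need.

\begin{lemma}\label{l:seed}
For every seed:
\begin{enumerate}
\item[(a)] $1\wedge(|\xi_t|/r(\tau))\le CZ\sqrt{t/\tau}$ if $t\le\tau\le1$;
\item[(b)] $|\xi_t|\le C(\sqrt t+t)Z$ for all $t>0$;
\item[(c)] $\xi_t\le Ct^{p/4}Z$ if $t\le1$ and $\xi_t\ge H$.
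\end{enumerate}
\end{lemma}

\begin{proof}
Note that $Z\ge1+|\eta|+\sum_\Gamma|\gamma|^{-1/2}$. Together with \eqref{Jb} and the bounds on $b(r)$, this gives (b).

For (a), if some $|\gamma|<\theta/\tau$, then $Z\ge\sqrt{\tau/(2t)}$ and the claim holds. Otherwise \eqref{scal} and \eqref{Jb} give $|J_\theta(\gamma)|\le r(\tau)\sqrt{\theta/\tau}\,|\gamma|^{-1/2}$ for all $\gamma\in\Gamma$. Also $|tb(r)+r\eta|\le(\Lambda+|\eta|)r$ and $r\le Cr(\tau)\sqrt{t/\tau}$. Adding these bounds proves (a).

For (c), either $r|\eta|\ge1$ or $\sum|J_\theta(\gamma)|\ge p$. In the first case $|\eta|\ge\theta^{-1/2}$, so $Z\ge\theta^{-p/2}$. In the second case, \eqref{Jb} and Bernoulli's inequality give
\[
1+|\gamma|^{-1/2}\ge1+|J_\theta(\gamma)|\theta^{-1/2}\ge(1+\theta^{-1/2})^{|J_\theta(\gamma)|},
\]
and again $Z\ge\theta^{-p/2}$. Hence $\xi_t\le\Lambda+|\eta|+\#\Gamma\le C\sqrt Z\le C\theta^{p/4}Z$.
\end{proof}

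\section{Sampling of faces}\label{s:faces}
\subsection{Conventions on cost}
A routine is \emph{fast} if for every $k$ the $k$th moment of its cost is at most $C(k)$.

Sums over infinitely many faces will never be computed exactly. A random variable $Y$, defined from a stream of uniform random numbers, is \emph{tame at scale $s$} if a routine reading that stream returns, for each $n\ge0$, a number that is a.s.\ within $s2^{-n}$ of $Y$, at a cost whose $k$th moment is at most $C(k)(n+1)^{C(k)}$. If no scale is mentioned, $s=1$.

By the Cauchy--Schwarz inequality, such a routine is fast when it is called with a random $n$ whose moments are bounded, whatever the dependence between $n$ and $Y$. We use three consequences.
\begin{itemize}
\item If $Y$ is tame at scale $s$ and $\P\{|Y|\le sx\}\le Cx$ for all $x>0$, then the sign of $Y$ is found by a fast routine: refine until $0$ is excluded. In particular, one can accept a proposal with a tame probability by comparing it with a new uniform random number. The decision is exact.
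\item The scale may be changed by a random factor whose logarithm has bounded moments.
\item A sequence of fast routines is fast if its length has bounded moments. A variable selected from such a sequence of tame variables is tame.
\end{itemize}
By Lemma \ref{l:dens}, each decision in the thinnings below is fast.

\subsection{Sums of faces}
We first record a bound for faces of long duration and small height. Let $R\le1$, $\tau=1/h(R)$ and $0\le\psi(x)\le e^{1-|x|/R}$. In \eqref{Mseed}, use $x=\xi_t(\eta,\Gamma)$ as a coordinate in place of $\eta$. With respect to $\dd t\,\dd x\,Q_0(\dd\Gamma)$, the measure corresponding to $\psi(x)M$ then has density
\begin{equation}\label{long}
\psi(x)\,t^{-1}e^{-qt}r^{-1}K_t(\eta,\Gamma)\le CR^{-1}e^{-|x|/R}\,\tau^{1/2}t^{-3/2},\qquad t>\tau,
\end{equation}
since $r\ge R\sqrt{t/\tau}$. The total mass of the right side on $\{t>\tau\}$ is a constant $C_1$.

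For $0<z\le1$, let $P_z(\dd t,\dd v)$ be the law of the sum of $(t,|x|)$ over the faces with $-z<x<0$. Since $V<z$ excludes faces with $x\le-z$,
\begin{equation}\label{Pz}
\P\{\widehat G\in\dd t,V\in\dd v\}=e^{-M\{x\le-z\}}P_z(\dd t,\dd v)\qquad\text{on }\{v<z\}.
\end{equation}

\begin{lemma}\label{l:faces}
\begin{enumerate}
\item[(a)] The faces can be generated so that $G$, $S$, $\widehat G$ and $V$ are tame, and so that the routine for precision $2^{-n}$ lists every face with $t>2^{-n}$. Moreover $\varphi(1)\ge1/C$.
\item[(b)] One can generate $(t,v)\sim P_z$ with $t$ tame and $v$ tame at scale $z$. Moreover $P_z\{v\le z/2\}\ge1/C$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $\tau\le1$ and consider the faces with $t\le\tau$. Put $s=(t/\tau)^{1/4}$, so that $\dd t/t=4\,\dd s/s$. Call a face exceptional if $|x|>r(\tau)s$. For such a face, Lemma \ref{l:seed}(a) gives $s\le CZs^2$, and so $D_t\le Cs$. The exceptional faces are therefore obtained by thinning a finite Poisson process with intensity $C\,\dd s\,Q(\dd\omega)$, $s\le1$.

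The other faces are obtained by thinning a Poisson process with intensity $j_0s^{-1}e^{-s}\,\dd s\,Q(\dd\omega)$, for an integer $j_0\le C$. The $s$-coordinates of this process are the pieces produced by uniform stick-breaking of $j_0$ independent standard exponential variables (see \cite{pu}). After $j$ breaks of each stick, the total unbroken length $B_j$ is known and has mean $j_02^{-j}$. The faces not yet generated satisfy
\[
\sum t\le\tau B_j,\qquad \sum|x|\le r(\tau)B_j .
\]
Since $\P\{B_j>2^{-n}\}\le j_02^{n-j}$, sums of durations are tame at scale $\tau$, and sums of heights are tame at scale $r(\tau)$.

For (a), take $\tau=1$ and obtain the faces with $t>1$ by thinning $Ce^{-t}\,\dd t\,Q(\dd\omega)$. By \eqref{DZ} and Lemma \ref{l:seed}(b), $\E S\le C$. Hence $\varphi(1)\ge e^{-C}$.

For (b), take $\tau=1/h(z)$. Obtain the faces with $t>\tau$ from \eqref{long}, with $R=z$ and $\psi=\mathbf 1_{(-z,0)}$. By Lemma \ref{l:seed}(a), for $\kappa<1$ the faces with $t\le\kappa\tau$ contribute at most $Cz\sqrt\kappa$ to the mean of $v$. Choose $\kappa$ so that this is at most $z/4$. Their contribution to $v$ is then at most $z/2$ with probability at least $1/2$. Independently, no other face contributes with probability at least $\kappa e^{-C_1}$.
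\end{proof}

\subsection{Coins for the normalizing factors}
A \emph{coin} is a routine that succeeds with a prescribed probability, which need not be known numerically. For $\beta\ge1$ and $0<z\le1$, put
\[
I(\beta,z)=q^{-1}\varphi(\beta)\,e^{-M\{x\le-z\}},\qquad R=z\vee\beta^{-1},\qquad m=z\wedge\beta^{-1}.
\]
In the next lemma, the cost of the coin for $I$ depends on the ratio $R/m$ but not on how small $z$ is.

\begin{lemma}\label{l:coin}
There are constants $\eps>0$ and $C_2$, depending only on $\Lambda$, and coins with probabilities
\[
\beta^\eps\varphi(\beta)/C_2\qquad\text{and}\qquad h(R)(R/m)^\eps I(\beta,z)/C_2 .
\]
The $k$th moments of their costs are at most $C(k)(1+\log\beta)^k$ and $C(k)(1+\log(R/m))^k$, respectively. If $1\le\beta z\le2$, then $I(\beta,z)\ge1/(Ch(z))$.
\end{lemma}

\begin{proof}
\emph{Step 1.} Let $0<l\le R\le1$ and $\tau=1/h(R)$. Let $\chi(x)$ be either $(1-e^{-x/l})\cf{x>0}$ or $\cf{x\le-l}$. We construct a coin with probability
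\begin{equation}\label{void}
C^{-1}(R/l)^\eps\exp\Big(-\int_{t\le\tau}\chi\,\dd M\Big).
\end{equation}
Put $\tau'=1/h(l)$ and work in the coordinates \eqref{Mseed}. Since $\chi\le1\wedge(|x|/l)$, Lemma \ref{l:seed}(a) shows that on $\{t\le\tau\}$ the measure $\chi M$ is dominated by
\begin{equation}\label{dom}
C\,(1\wedge\sqrt{t/\tau'})\,t^{-1}\dd t\,Q(\dd\omega).
\end{equation}
The mass of \eqref{dom} is at most $C(1+\log(R/l))$.

Consider a block with $\theta\le\tau$, and let $\pm$ be the sign of the half-line that carries $\chi$. By Lemma \ref{l:sign} with $j=n_0$ and by Lemma \ref{l:dens}, there is $\eta_0$ with
\[
|\eta_0|\le C,\qquad f_\theta(\eta_0)\ge1/C,\qquad \pm\xi_\theta(\eta_0,\emptyset)\ge r/C .
\]
By the derivative bounds in Lemma \ref{l:dens}, the last two inequalities persist, with a larger $C$, on a rectangle $\theta-\theta/C\le t\le\theta$, $|\eta-\eta_0|\le1/C$. Such a rectangle is found at bounded cost by evaluating $f_\theta$ to a fixed accuracy on a fixed finite grid.

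If also $r\ge Cl$, then $\chi\ge1/2$ on the rectangle with $\Gamma=\emptyset$. Hence $\chi M$ dominates $\eps_0$ times the uniform probability on that set, where $\eps_0>0$ depends only on $\Lambda$. By \eqref{scal}, the number $n$ of such blocks lies between $\alpha\log_2(R/l)-C$ and $2\log_2(R/l)+1$.

Subtract these $n$ explicit measures from $\chi M$. By thinning \eqref{dom}, generate a Poisson process whose intensity is the remainder. It is empty with probability $e^{\eps_0n}\exp(-\int_{t\le\tau}\chi\,\dd M)$. An additional independent trial with a known probability reduces this to \eqref{void}, with $\eps=\alpha\eps_0$.

\emph{Step 2.} For the first coin, take $R=1$, $l=1/\beta$ and the first choice of $\chi$. Combine \eqref{void} with the event that a Poisson process with intensity $\chi M$ has no point in $\{t>1\}$.

For the second coin, let $\tau=1/h(R)$, $\chi_+=(1-e^{-\beta x})\cf{x>0}$, $\chi_-=\cf{x\le-z}$ and $\psi=1-\chi_+-\chi_-$. Then
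\begin{equation}\label{Ifac}
I(\beta,z)=q^{-1}e^{-M\{t>\tau\}}\cdot\exp\Big(\int_{t>\tau}\psi\,\dd M\Big)\cdot\prod_\pm\exp\Big(-\int_{t\le\tau}\chi_\pm\,\dd M\Big).
\end{equation}
With $\gamma_E$ Euler's constant, the first factor equals
\[
\tau\exp\Big(\gamma_E-\int_0^{q\tau}\frac{1-e^{-s}}s\,\dd s\Big).
\]
It lies between $\tau/C$ and $C\tau$, and it is computed from a power series. For the second factor, carry out the thinning in \eqref{long} and declare success if no point is deleted. This has probability $\exp(\int_{t>\tau}\psi\,\dd M-C_1)$. For the last two factors, use \eqref{void} with $l=1/\beta$ and $l=z$. Since $(R\beta)(R/z)=R/m$, the four independent coins together give the required one.

If $1\le\beta z\le2$, the last two integrals in \eqref{Ifac} are at most $C$ by \eqref{dom}. This gives the lower bound.
\end{proof}

\section{Exact sampling for a standardized process}\label{s:sampling}
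\subsection{Sampling of the undershoot and the jump}

\begin{prop}\label{p:mark}
There is a fast routine that samples a mark from $\varphi(1)e^{-y}\,\dd N$, in the following sense. It returns the kind of the mark. For a jump mark it also returns $u$ and $z$ exactly, and $t$ and $v$ are tame.
\end{prop}

\begin{proof}
We find the lowest point of the process $\Xi$ in Proposition \ref{p:ppp}. The points with killing marks have $\beta$-intensity $\varphi(\beta)\,\dd\beta/\beta$. Generate all of them by thinning the finite measure $C_2\beta^{-1-\eps}\dd\beta$ with the first coin of Lemma \ref{l:coin}. By \eqref{Pz}, the points with jump marks have intensity
\begin{equation}\label{int}
I(\beta,z)\,\beta ye^{-\beta y}\,\cf{\beta\ge1,\ v<u<z}\,\dd\beta\,\dd u\,P_z(\dd t,\dd v)\,\Pi(\dd z).
\end{equation}

\emph{Candidates.} Let $z(s)=\inf\{z>0:\nu((z,1])\le s\}$. This nonincreasing function maps Lebesgue measure on $\{s>0:z(s)>0\}$ to $\nu$. Since $1/C\le wh\le C$ and $h(z/2)\le4h(z)$, we have $\nu([z/2,z])\le C$. Therefore
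\begin{equation}\label{zdecay}
z(s')\le z(s)\,e^{1-(s'-s)/C},\qquad s'>s .
\end{equation}
Let the candidates $(s,\lambda)\in(0,\infty)^2$ form a Poisson process with intensity
\[
C_3\,(\lambda\wedge\lambda^{-1})^\eps\,\dd s\,\dd\lambda/\lambda,
\]
where $C_3$ is chosen below. A candidate with $z=z(s)>0$ is assigned $\beta=\lambda/z$. Note that $\lambda\wedge\lambda^{-1}=m/R$.

\emph{Examination of a candidate.} Reject it if $z=0$ or $\beta<1$. Otherwise generate $(t,v)\sim P_z$ and compute a number $\tilde v\in[v-m,v]$. Put $u=\tilde v+2mE$, where $E$ is a new standard exponential variable, and put $y=u-v$. Accept the candidate if three independent trials succeed, with probabilities
\begin{equation}\label{three}
\frac{h(R)(R/m)^\eps I(\beta,z)}{C_2},\qquad
\frac{y^+e^{-\beta y^+}e^{E}}{3m}\,\cf{u<z},\qquad
\frac{6C_2\,(\beta m)^2}{C_3\,h(R)\,w(z)}.
\end{equation}
We check that the last two numbers are at most $1$. We have $E\le(y+m)/(2m)$. If $m=1/\beta$, the second number is at most $\frac13e^{1/2}\beta y^+e^{-\beta y^+/2}<1$. If $m=z$, then $y<m$ on $\{u<z\}$, and it is at most $e/3$. For the third number, $\beta m=z/R$ and $z^2h(z)\le R^2h(R)$. So it is at most $6C_2/(C_3h(z)w(z))$, which is at most $1$ for a suitable $C_3$.

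The pairs $(\beta,z)$ have intensity $C_3(m/R)^\eps\beta^{-1}w(z)\,\dd\beta\,\Pi(\dd z)$. The conditional density of $u$ is $e^{-E}/(2m)$ on an interval that contains $(v,\infty)$. Multiplying these by the three numbers in \eqref{three} shows that the accepted candidates have intensity \eqref{int}.

The second number in \eqref{three} is a Lipschitz function of $v$ with constant $e^E/m$. By Lemmas \ref{l:faces} and \ref{l:coin}, the cost of an examination thus has $k$th moment at most $C(k)(1+|\log\lambda|)^{C(k)}$.

\emph{The search.} Integrate \eqref{int} over $1\le\beta z\le2$, $v\le z/2$ and $0<y<z/2$. By the lower bounds in Lemmas \ref{l:faces} and \ref{l:coin}, the accepted values of $z$ have intensity at least $\Pi(\dd z)/(Ch(z))\ge\nu(\dd z)/C$. The proposed values have intensity $2C_3\eps^{-1}\nu$. So, given $z>0$, a candidate is accepted with probability at least $1/C$.

Examine the candidates in increasing order of $s$, until one is accepted or one has $z(s)=0$. The number examined has a geometric tail. In the second case $\Xi$ has no point with a jump mark. In the first case, let $(s,\lambda)$ be the accepted candidate. By \eqref{zdecay}, a later candidate $(s',\lambda')$ can have a smaller $\beta$ only if
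\[
0<s'-s<C\,(1+|\log\lambda|)(1+|\log\lambda'|).
\]
The candidates in this region form a Poisson process with total mass at most $C(1+|\log\lambda|)$. Their values of $|\log\lambda'|$ follow a fixed mixture of two gamma laws. Generate and examine all of them.

The lowest point of $\Xi$, if there is one, is now among the points found. The number of candidates examined and their values of $|\log\lambda|$ have bounded moments, so the routine is fast.
\end{proof}

\subsection{Sampling of the passage time}
We now need the law of $G$ on the event that $S$ takes a prescribed value. We solve for the height of one face, called the pivot, and weight by its density. This density is large when the pivot has short duration. We therefore choose the pivot so that a short duration is correspondingly unlikely.

Put $g(x)=1\wedge(x-H)^+$. For faces $(t_1,x_1),(t_2,x_2),\ldots$ with positive heights, consider $2p$ \emph{cases}. Each case specifies a number $j$ of faces, a pivot $k\le j$ and a weight $A$:
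\begin{align*}
&\text{(i)}\quad 1\le j\le p,\quad k=j, && A=g(x_j)\prod_{i<j}(1-g(x_i));\\
&\text{(ii)}\quad j=p,\quad 1\le k\le p, && A=\cf{t_k=\max_{i\le p}t_i}\prod_{i\le p}(1-g(x_i)).
\end{align*}
If the durations are distinct, the $2p$ weights add up to $1$.

Let $\mu$ be the probability density on $(0,\infty)$ proportional to $t^{-3/4}\wedge t^{-2}$. Fix a case and $x\ge L-1$. Take $t_1,\ldots,t_j\sim\mu$, seeds $\omega_i\sim Q$ for $i\ne k$, a set $\Gamma_k\sim Q_0$, and $(G,S)$, all independent. Put
\[
x_i=\xi_{t_i}(\omega_i)\ \ (i\ne k),\qquad x_k=x-S-\sum_{i\ne k}x_i,\qquad d_i=x-x_1-\cdots-x_{i-1}.
\]
Let $\theta$ and $r$ be those of $t_k$, and define $\eta_k$ by $\xi_{t_k}(\eta_k,\Gamma_k)=x_k$. Finally, put
\[
W_x=A\;\frac{K_{t_k}(\eta_k,\Gamma_k)}{r}\prod_{i\ne k}D_{t_i}(\omega_i)\prod_{i=1}^j\frac{x_i^+\,e^{-qt_i}}{t_i\,\mu(t_i)\,(d_i\vee1)} .
\]

\begin{lemma}\label{l:local}
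We have $W_x\le C$. For $x\ge L-1$,
\[
\P\{G\in\dd s,S\in\dd x\}=\pi_x(\dd s)\,\dd x,\qquad \pi_x(\dd s)=\sum_{\rm cases}\E[W_x;\ G+t_1+\cdots+t_j\in\dd s],
\]
and $\pi_x$ is weakly continuous in $x$. In particular, $S$ has a density bounded by $C$ on $[L-1,\infty)$.
\end{lemma}

\begin{proof}
Since $\P\{X_t>0\}$ is bounded below as $t\downarrow0$, there are infinitely many faces with positive height. List them in size-biased order by height. By Mecke's formula, the first $j$ of them and the sum $(G',S')$ of the others have joint law
\[
\P\{G\in\dd G',S\in\dd S'\}\prod_{i=1}^j\frac{x_i^+\,M(\dd t_i,\dd x_i)}{x_i+\cdots+x_j+S'} .
\]
Multiply by $A$, apply \eqref{Mseed}, and replace the coordinate $x_k$ by the total height $x$. The denominators become $d_i$. Where $A>0$ we have $x_i<H+1$ for $i<j$, and so $d_i\ge L-1-(p-1)(H+1)\ge1$. Summing over the cases gives the formula.

By \eqref{DZ} and Lemma \ref{l:seed}(b), the factors of $W_x$ that belong to a face $i\ne k$ have product at most $C(t_i\wedge1)^{1/4}$. Since $r\ge(t_k\wedge1)^{1/\alpha}$, those of the pivot have product at most $C(t_k\wedge1)^{1/4-1/\alpha}$. In case (ii) the pivot is the longest of $p$ faces, so
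\[
W_x\le C(t_k\wedge1)^{p/4-1/\alpha}\le C .
\]
In case (i) we may assume $x_k\ge H$ and $t_k\le1$. Lemma \ref{l:seed}(c) then improves the bound for the pivot to $Ct_k^{p/4-1/4-1/\alpha}=C$.

As $W_x$ is continuous in $x$, the continuity of $\pi_x$ follows by dominated convergence.
\end{proof}

Let $\ell\ge L$. A jump mark has $y<1$, so $\pi_{\ell-y}$ is defined. By \eqref{jump}, \eqref{creep} and the continuity of $\pi_x$, for $F\ge0$,
\begin{equation}\label{law}
\E[F(T_\ell,X_{T_\ell-},\Delta_{T_\ell});\,T_\ell<\zeta]=\int\!\!\int F(s+t,\ell-u,z)\,\pi_{\ell-y}(\dd s)\,\dd N,
\end{equation}
where the outer integral is over the jump marks and the creeping mark.

\begin{prop}\label{p:trial}
For $\ell\ge L$ there is a fast routine that either fails or returns three real numbers. The defective law of its output is
\[
\kappa\,\P\{(T_\ell,X_{T_\ell-},\Delta_{T_\ell})\in\cdot\,,\ T_\ell<\zeta\}
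\]
for some constant $\kappa\ge1/C$.
\end{prop}

\begin{proof}
The routine is as follows.
\begin{enumerate}
\item Sample a mark by Proposition \ref{p:mark}, and fail if it is a killing mark. Otherwise let it be $(t,v,u,z)$, with gap $y$.
\item Choose one of the $2p$ cases uniformly, and generate the variables in the definition of $W_x$. Of $t_k$, keep only its block $(\theta/2,\theta]$.
\item Let $s_0=t+G+\sum_{i\ne k}t_i$. Compute $\tilde s$ within $\theta/4$ of $s_0$, and sample $T$ uniformly from $(\tilde s+\theta/4,\tilde s+5\theta/4)$. Redefine $t_k=T-s_0$.
\item Return $(T,\ell-u,z)$ with probability
\begin{equation}\label{acc}
C_4^{-1}\,e^y\,W_{\ell-y}\,\cf{\theta/2<t_k\le\theta}\,\frac{\theta\mu(t_k)}{\int_{\theta/2}^\theta\mu},
\end{equation}
and fail otherwise.
\end{enumerate}
By Lemma \ref{l:local}, \eqref{acc} is at most $1$ for a suitable $C_4$. Given all the other variables, the new $t_k$ has density $1/\theta$ on its block. The last two factors in \eqref{acc} therefore restore the conditional law that $t_k$ had in step 2. The factor $e^y$ cancels $e^{-y}$ in the law of the mark. By Lemma \ref{l:local} and \eqref{law}, the output has the stated law with $\kappa=\varphi(1)/(2pC_4)$. The three numbers returned are known exactly, although $t_k$ and $y$ are not.

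It remains to show that step 4 is fast. The variable $\log\theta$ has bounded moments. The indicators in \eqref{acc} and in $A$ compare the tame variable $t_k$ with at most $p+1$ known numbers. These comparisons are fast because the conditional density of $t_k$ is at most $1/\theta$.

For the remaining factors, note that $|x_k|\le C(1+\theta)(1+|\eta_k|+\#\Gamma_k)$. By Lemma \ref{l:dens}, $K_t$, $\partial_\eta K_t$ and $\theta\partial_tK_t$ are bounded by $Ce^{-|\eta|}(1+\#\Gamma)2^{-\#\Gamma}$. Apart from the indicators, \eqref{acc} is thus a Lipschitz function of the tame variables $y$, $S$ and $t_k$, with constant at most $C(\theta+\theta^{-1})^C$. By the last statement of Lemma \ref{l:dens}, it is tame.
\end{proof}

\subsection{Sampling of the position at the exponential time}

\begin{prop}\label{p:end}
For $\ell\ge L$ there is a fast routine that samples $(\zeta,X_\zeta,\cf{S\le\ell})$ exactly.
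\end{prop}

\begin{proof}
Generate the faces by Lemma \ref{l:faces}(a), and find the highest block $(\theta/2,\theta]$ that contains the duration of a face. We have $\theta\le2\zeta$ and $\P\{\theta\le s\}\le e^{-M\{t>s\}}\le Cs$. So $\theta$ and $\log\theta$ have bounded moments, and this step is fast.

Discard one face chosen uniformly from that block. Given $\theta$ and the remaining faces, the discarded face has the law of $M$ restricted to the block and normalized. We sample it anew in such a way that the totals are known exactly. Let $\zeta'$, $X'$ and $S'$ be the sums of $t$, $x$ and $x^+$ over the remaining faces; they are tame. Repeat the following steps until acceptance.
\begin{enumerate}
\item Compute $\tilde s$ within $\theta/4$ of $\zeta'$. Sample $s$ uniformly from $(\tilde s+\theta/4,\tilde s+5\theta/4)$, and put $t=s-\zeta'$. Reject unless $\theta/2<t\le\theta$.
\item Sample $(\eta',\Gamma)\sim Q$. Compute $\tilde x$ within $r$ of $X'+\xi_t(0,\Gamma)$, and put $x=\tilde x+r\eta'$. Define $\eta$ by $X'+\xi_t(\eta,\Gamma)=x$.
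\item Accept with probability $C^{-1}(\theta/t)\,e^{-q(t-\theta/2)}(1+|\eta'|)^2K_t(\eta,\Gamma)$.
\end{enumerate}
Since $|\eta-\eta'|\le1$, the last number is at most $1$ for a suitable $C$. The accepted $(t,\eta,\Gamma)$ has density proportional to $t^{-1}e^{-qt}K_t(\eta,\Gamma)$ with respect to $\dd t\,\dd\eta\,Q_0(\dd\Gamma)$, as required. A round is accepted with probability at least $1/(C(1+\theta))$, and it is fast by the argument used for \eqref{acc}.

Now $(\zeta,X_\zeta)=(s,x)$ is known exactly, and $S=S'+(x-X')^+$ is tame. By Lemma \ref{l:local}, $S$ has a bounded density on $[\ell-1,\ell+1]$. So the comparison of $S$ with $\ell$ is fast.
\end{proof}

\section{Proof of main results}\label{s:proof}
\subsection{Proof of theorem}
Consider first a standardized process and a level $\ell\ge L$. Run the routine of Proposition \ref{p:end}. If $S\le\ell$, return $(\zeta,X_\zeta)$. Otherwise repeat the routine of Proposition \ref{p:trial} until it succeeds, and return its output. Call this a \emph{run}. Since $\{S>\ell\}=\{T_\ell<\zeta\}$ a.s., a run samples exactly the first passage triple on $\{T_\ell<\zeta\}$, and the pair $(\zeta,X_\zeta)$ on the complement.

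The expected number of calls to Proposition \ref{p:trial} in a run is
\[
\frac{\P\{T_\ell<\zeta\}}{\kappa\,\P\{T_\ell<\zeta\}}\le C .
\]
By Wald's identity, the expected cost of a run is at most $C$ for every $\ell\ge L$. Lemma \ref{l:sign}, with $\theta=1$ and a large fixed $j$, gives
\begin{equation}\label{cross}
\P\{T_L<\zeta\}\ge1/C .
\end{equation}
Hence a run with $\ell=L$ is fast.

Now let $X$ be the original process. Suppose it has been sampled up to a time at which no passage has occurred, and let $D>0$ be its distance below $c$. Put
\[
\rho=r_0\wedge(D/L),\qquad \ell=D/\rho\ge L .
\]
By \eqref{H1}, the jumps larger than $\rho$ in absolute size can be obtained by thinning the rings of a Poisson clock with rate $\Lambda a(\rho)/\rho^2$, independent of $X^{(\rho)}$. Before the first ring, $X$ moves as $X^{(\rho)}$. In the units \eqref{std}, that ring occurs at an exponential time with rate $q=\Lambda$.

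Perform a run for the standardization at scale $\rho$ and the level $\ell$, and convert its output to the original units. If the run ends in a passage, we have the triple. Otherwise, with probability $\rho^2\tail(\rho)/(\Lambda a(\rho))$, add a jump drawn from the normalized restriction of $\Pi$ to $\{|z|>\rho\}$. If this jump crosses $c$, we again have the triple. If there is no crossing, the new distance to $c$ is a.s.\ positive, because the position at the ring has a density, and we repeat. As soon as the elapsed time exceeds $t_0$, return ``no passage''. By the strong Markov property the output has the required law.

By \eqref{cross}, the number of runs with $\ell=L$ is dominated by a geometric variable with mean $C$. If $r_0=\infty$, all runs are of this kind, and each is fast conditionally on the past. This proves (b).

If $r_0<\infty$, every other run has $\rho=r_0$, and its clock has rate at most $\Lambda h(r_0)$. Each such run, except possibly the last, ends with a ring no later than $T_c\wedge t_0$. So their number is a.s.\ finite if $T_c\wedge t_0$ is, and by optional stopping its mean is at most $1+\Lambda h(r_0)\E(T_c\wedge t_0)$. Given the past, each run has expected cost at most $C$. This proves (a). \qed

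\subsection{Proofs of corollaries}
\begin{proof}[Proof of Corollary \ref{c:gauss}]
By dominated convergence, $r^2\tail(r)+r|b(r)|\to0$ and $a(r)\to\sigma^2$ as $r\downarrow0$. Also $X_t/\sqrt t$ converges in law to $N(0,\sigma^2)$ as $t\downarrow0$, so both probabilities in \eqref{H2} tend to $1/2$. Any sufficiently small $r_0$ will do.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:stable}]
(a) By scaling, the three terms in \eqref{H1} are constant multiples of the same power of $r$, and $a(r)>0$. The probabilities in \eqref{H2} are positive constants. With $w(z)=z^2/a(z)$, the measure $\nu$ is a multiple of $\dd z/z$. All the functions listed in the introduction are then elementary.

(b) By the criterion for convergence of infinitely divisible laws (\cite{sato}, Theorem 8.7), the quantities $t\tail(B(t))$, $tb(B(t))/B(t)$ and $ta(B(t))/B(t)^2$ have finite limits as $t\downarrow0$, and the last limit is positive. Every small $r$ equals $B(t)$ for a small $t$, so \eqref{H1} holds for some $\Lambda$ and $r_0$. The probabilities in \eqref{H2} have positive limits.

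(c) For $r\ge r_0$ we have $b(r)=-\int_{|z|>r}z\,\Pi(\dd z)$. So the left side of \eqref{H1} is at most $2\E X_1^2$, while $a(r)\ge a(r_0)>0$. The law of $X_t$ has no atoms, so $\P\{\pm X_t>0\}$ is continuous in $t>0$. It is positive by \eqref{H2} and independence of increments, and it tends to $1/2$ as $t\to\infty$ by the central limit theorem. Hence both conditions hold with $r_0=\infty$.
\end{proof}

\end{document}
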